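\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\vt}{\vartheta}
\newcommand{\tu}{\tilde u}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}

\begin{document}

\begin{center}
{\Large\bf Complete gauge invariant action for superstring}\\[3mm]
{\Large\bf in arbitrary type II plane-wave backgrounds}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

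\begin{abstract}
We construct the Green-Schwarz action, to all orders in all 32 fermionic coordinates, for every plane wave of type IIA and type IIB supergravity. The metric profile, the NS-NS flux and the Ramond-Ramond fluxes are arbitrary functions of the light-cone time, and no supercoset structure is assumed. The dependence on the sixteen fermions that are usually gauged away is generated by dressing the light-cone wave operator of the string, and is given by a terminating series. The Wess-Zumino term is bilinear in supersymmetric currents. We verify the superspace constraints and $\kappa$-invariance, and determine the dilaton superfield. The equations of motion are solved locally without fixing $\kappa$-symmetry.
\end{abstract}

\section{Introduction}

Plane waves arise as Penrose limits of general supergravity solutions \cite{Penrose}, and they are among the few backgrounds with Ramond-Ramond (RR) flux in which strings can be solved. The best known one is the maximally supersymmetric type IIB wave \cite{BFHP}. Its Green-Schwarz (GS) action was found by Metsaev \cite{Me}, with a Wess-Zumino (WZ) term defined by an integral over an auxiliary parameter. Hatsuda, Kamimura and Sakaguchi \cite{HKS} removed this integral. They took the Penrose limit of the bilinear WZ term of AdS space \cite{BBHZZ} and kept a next to leading fermionic current, in the spirit of Green's extended superalgebra \cite{Green}. Later Park and Shin \cite{PS} obtained the complete action for a type IIA wave with 24 supersymmetries, by reducing the maximally supersymmetric wave of eleven dimensions.

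These constructions start from a supercoset with 32 supersymmetries, as do the complete actions for AdS$_5\times$S$^5$ and AdS$_4\times$CP$^3$ \cite{AdS}. A general plane wave has no such origin. It depends on 128 arbitrary functions and generically has only 16 supersymmetries \cite{BMO}. Its action is known in the light-cone $\kappa$-gauge, where it is quadratic in the fermions \cite{LC}. Without gauge fixing one has to use the expansion for a general background, which was given to order $\theta^2$ in \cite{CLPS} and to order $\theta^4$ in \cite{Wulff}. Higher terms, up to $\theta^{32}$, are fixed by a nonlinear recursion. To our knowledge this recursion has not been solved for general plane waves.

In this paper we obtain the complete action for all type II plane waves. The light-cone equations of the string form a linear system in which the worldsheet momentum $k$ is a spectral parameter. The sixteen dynamical supercharges of flat space commute with the leading term of this system at large $k$. They therefore generate odd flows on the space of plane waves, and we identify the odd times with the sixteen missing coordinates of superspace. The flows are integrated by a factorization that terminates because the times are nilpotent. The result is a flat connection polynomial in $k$. Its $k^0$ term gives the supervielbein, and its $k^1$ term gives a next to leading current and a bilinear WZ term. Thus the form of the action proposed in \cite{HKS} extends from one background to all plane waves.

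The dressing method is due to Zakharov and Shabat, and we use it in the form of Drinfeld and Sokolov \cite{dress}. Its extension to odd flows is also known \cite{odd}, and the view of superspace constraints as integrability conditions is familiar from \cite{Witten}. What is new here is that this particular hierarchy solves the type II constraints and gives the string action. We verify the basic constraints directly. To identify the resulting geometry with standard supergravity we use the solution of the Bianchi identities by Tseytlin and Wulff \cite{TW}.

Section 2 describes the backgrounds and their linear system. In section 3 we build the flat connection, present the action and prove its properties. Section 4 solves the equations of motion. The dilaton and RR fields are computed in the appendix.

\section{Plane waves and their linear system}

Forms of degrees $p,q$ and Grassmann parities $\varepsilon,\varepsilon'$ commute up to $(-1)^{pq+\varepsilon\varepsilon'}$. Wedge symbols are omitted, $d$ acts from the left, and $T$ transposes a matrix without extra signs. A constant phase is absorbed into the fermions so that no factors of $i$ appear. The two spinors $\theta^I$, $I=1,2$, split under SO(8) into dotted parts $\vt^I$ and undotted parts $S^I$. The matrix $\sigma=\diag(1,-1)$ always acts on $I$. For a dotted spinor $\xi$ we write $\gamma(\xi)=\gamma_{\dot a}\xi^{\dot a}$, where the real $8\times8$ matrices $(\gamma_{\dot a})_{ia}=\gamma^i_{a\dot a}$ obey
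\begin{equation}
\gamma_{\dot a}\gamma_{\dot b}^T+\gamma_{\dot b}\gamma_{\dot a}^T
=\gamma_{\dot a}^T\gamma_{\dot b}+\gamma_{\dot b}^T\gamma_{\dot a}=2\delta_{\dot a\dot b}.
\label{cliff}
\end{equation}

A type II plane wave in Brinkmann coordinates is
\begin{gather}
ds^2=-2\,du\,dv+x^TK(u)x\,du^2+dx^Tdx,\qquad H=\half h_{ij}(u)\,du\,dx^idx^j,\nonumber\\
F^{\rm RR}_{p+1}=du\,f_p(u),\qquad \phi=\phi(u).
\label{wave}
\end{gather}
Here $K$ is symmetric, $h$ is antisymmetric, and the $f_p$ are transverse forms. All are smooth on an interval of $u$. As in \cite{Hassan} we refer the two spinors to different frames, $\bar O_I^Tdx$, with orthogonal matrices satisfying
\begin{equation}
\partial_u\bar O_1=-\half h\bar O_1,\qquad \partial_u\bar O_2=\half h\bar O_2 .
\end{equation}
We take $\det\bar O_1=1$, and $\det\bar O_2=+1$ for type IIB or $-1$ for type IIA. Both theories are then covered by the same formulas.

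Let $\cS$ be the RR bispinor. In these frames the $u$ component of the Killing spinor operator $\nabla_a+\frac18H_{abc}\gamma^{bc}\sigma+\frac18\cS\gamma_a$ acts on $S$ as $\partial_u+f$, where
\begin{equation}
f=\begin{pmatrix}0&F\\-F^T&0\end{pmatrix}.
\end{equation}
The 64 entries of the real matrix $F(u)$ are linearly equivalent to the independent components of the forms $e^\phi f_p$. The only nontrivial field equation is
\begin{equation}
2\partial_u^2\phi=\tr K+\tfrac14\tr hh^T+\tr FF^T .
\label{einstein}
\end{equation}
It determines the dilaton, so the $36+28+64$ functions $K,h,F$ are free.

The light-cone string, with worldsheet coordinates $(u,\tu)$, obeys
\begin{equation}
(\partial_u^2-\partial_{\tu}^2+h\partial_{\tu}-K)x=0,\qquad(\partial_u-\sigma\partial_{\tu}+f)S=0 .
\label{lceq}
\end{equation}
With $k=-\partial_{\tu}$ and $Z=(x,S,P)$ this becomes
\begin{equation}
(\partial_u+\cU)Z=0,\qquad
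\cU=\begin{pmatrix}0&0&1\\0&k\sigma+f&0\\k^2+kh+K&0&0\end{pmatrix}.
\label{lin}
\end{equation}
The space of $Z$ has dimension $16|16$ and carries the supersymplectic form
\begin{equation}
\la Z,Z'\ra=P^Tx'-x^TP'+S^TS' .
\end{equation}

It is useful to have a second basis $(J,S)$, in which the leading term of $\cU$ is diagonal. Put $k=\lambda^2$ and
\begin{equation}
J=\lambda\,s\,x+\lambda^{-1}rP,\qquad
s=\frac1{\sqrt2}\begin{pmatrix}1_8\\-1_8\end{pmatrix},\qquad
r=\sigma s=\frac1{\sqrt2}\begin{pmatrix}1_8\\1_8\end{pmatrix}.
\end{equation}
A matrix $X$ with blocks $X_{JJ},X_{JS},X_{SJ},X_{SS}$ takes the following form in the first basis:
\begin{equation}
\begin{pmatrix}
s^TX_{JJ}s&\lambda^{-1}s^TX_{JS}&\lambda^{-2}s^TX_{JJ}r\\
\lambda X_{SJ}s&X_{SS}&\lambda^{-1}X_{SJ}r\\
\lambda^2r^TX_{JJ}s&\lambda r^TX_{JS}&r^TX_{JJ}r
\end{pmatrix}.
\label{basis}
\end{equation}
We call $X$ \emph{regular} if (\ref{basis}) is a polynomial in $k$. Regular matrices form an algebra. Expansions in $\lambda$ will always refer to the second basis, and polynomials in $k$ to the first. For example,
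\begin{equation}
\cU=\lambda^2\sigma+\diag(rhs^T,f)+\lambda^{-2}\diag(rKs^T,0).
\end{equation}

We work with formal series $X=\sum_{n\le n_0}X_{(n)}\lambda^n$. The even coefficients are block diagonal with commuting entries, and the odd coefficients are block off-diagonal with anticommuting entries. On these series we define $\str X=\tr X_{JJ}-\tr X_{SS}$ and
\begin{equation}
(X^\sharp)_{(n)}=(-1)^{\lfloor n/2\rfloor}
\begin{pmatrix}\sigma X_{JJ}^T\sigma&\sigma X_{SJ}^T\\ X_{JS}^T\sigma&X_{SS}^T\end{pmatrix}_{(n)} .
\end{equation}
Then $(XX')^\sharp=X'^\sharp X^\sharp$: for two odd coefficients the prefactor compensates the sign from reordering the entries. One checks that $\cU^\sharp=-\cU$.

The only input needed below is a formal solution of
\begin{equation}
\partial_uG+\cU G=k\,G\sigma,\qquad
G=\bar O\Bigl(1+\sum_{j\ge1}c_j(u)\lambda^{-2j}\Bigr),\qquad
\bar O=\diag(\bar O_1,\bar O_2;1_{16}).
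\label{G}
\end{equation}
Let $Q_0=\bar O^{-1}(\partial_u\bar O+\cU_{(0)}\bar O)$ and $Q_1=\bar O^{-1}\cU_{(-2)}\bar O$. Denote by $\parallel$ and $\perp$ the parts of a matrix that commute and anticommute with $\sigma$. The choice of $\bar O_I$ gives $Q_0^\parallel=0$, so (\ref{G}) is solved by quadratures:
\begin{equation}
c_{j+1}^\perp=-\half\sigma(\partial_uc_j+Q_0c_j+Q_1c_{j-1})^\perp,\qquad
\partial_uc_j^\parallel=-(Q_0c_j^\perp+Q_1c_{j-1})^\parallel ,
\label{rec}
\end{equation}
with $c_0=1$ and $c_{-1}=0$. In particular $c_1^\perp=-\half\sigma Q_0$, and
\begin{equation}
\partial_u\str c_1=0,\qquad
\partial_u\str(\sigma c_1)=-\half\str Q_0^2-\str(\sigma Q_1)
=-\tr K-\tfrac14\tr hh^T-\tr FF^T .
\label{c1}
\end{equation}

We choose the integration constants so that
\begin{equation}
G^\sharp G=1,\qquad \str c_1=0,\qquad \str(\sigma c_1)=-2\partial_u\phi .
\label{norm}
\end{equation}
This is always possible. The series $C=G^\sharp G$ obeys $\partial_uC=k[C,\sigma]$. If one coefficient of $C$ commutes with $\sigma$, this equation shows that it is constant and that the next one also commutes with $\sigma$. So we may replace $G$ by $GC^{-1/2}$. Right multiplication by $\exp[k^{-1}\diag(p+p'\sigma,0)]$, with constants $p,p'$, preserves $G^\sharp G=1$ and adjusts the two supertraces at one point. Equations (\ref{einstein}) and (\ref{c1}) then give (\ref{norm}) for all $u$.

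\section{Dressing construction of superstring action}

\subsection{Flat connection}

On the base superspace with coordinates $(u,\vt)$ define
\begin{equation}
\psi=d\vt,\qquad e=du+\half\vt^T\psi,\qquad\beta=\half\vt^T\sigma\psi,\qquad w=\sigma e+\beta .
\end{equation}
The dynamical supercharges of flat space are collected in
\begin{equation}
M=\begin{pmatrix}0&\hat\gamma(\vt)\\-\hat\gamma(\vt)^T\sigma&0\end{pmatrix},\qquad
\hat\gamma(\vt)=\diag\bigl(\gamma(\vt^1),\gamma(\vt^2)\bigr).
\end{equation}
This matrix commutes with $\sigma$, and $(\lambda M)^\sharp=-\lambda M$. By (\ref{cliff}), $[M,dM]=-2\diag(\vt^{1T}\psi^1,-\vt^{2T}\psi^2)$, acting on $I$ in both blocks. It commutes with $M$. Writing gauge transformations as $g\bullet\cA=g\cA g^{-1}-dg\,g^{-1}$, we therefore have
\begin{equation}
\cA^{\rm flat}\equiv e^{-\lambda M}\bullet(\lambda^2\sigma\,du)=\lambda^2w+\lambda\,dM,\qquad (dM)^2=-dw .
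\label{Aflat}
\end{equation}

Now let $X_-$ be the part of $X$ with negative powers of $\lambda$, and set
\begin{align}
N&=Ge^{-\lambda M}G^{-1}-1,\nonumber\\
\Phi&=1-N_-+(N_-N)_--\bigl((N_-N)_-N\bigr)_-+\cdots,\label{series}\\
Y&=\Phi\,(1+N).\nonumber
\end{align}
Every $N$ contains a $\vt$, so the series stops after at most sixteen factors. It is the unique solution of $\Phi=1-(\Phi N)_-$. Equivalently, $\Phi$ is the unique series of the form $1+O(\lambda^{-1})$ for which $Y$ is a polynomial in $\lambda$. Since $Y=1+O(\vt)$, its inverse is also a polynomial. From $(1+N)^\sharp=(1+N)^{-1}$ we get $(Y^\sharp)^{-1}=(\Phi^\sharp)^{-1}(1+N)$. Uniqueness then gives
\begin{equation}
\Phi^\sharp=\Phi^{-1},\qquad Y^\sharp=Y^{-1}.
\end{equation}

A term $\lambda^n\vt^p$ in $Y$ is multiplied by a product of $c_j$'s with $\sum2j=p-n\le16$. Thus $Y$ is an explicit polynomial involving only $\bar O$ and $c_1,\dots,c_8$. Its first terms are
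\begin{equation}
\bar O^{-1}Y\bar O=1-\lambda M+\half\lambda^2M^2-\half[M,[M,c_1]]+O(\vt^3).
\end{equation}

By (\ref{basis}), a polynomial $X$ in $\lambda$ is regular if and only if $s^T(X_{(0)})_{JJ}\,r=0$. We arrange this by a rotation. Define $8\times8$ matrices $R_1,R_2,\Lambda$ by
\begin{equation}
(Y_{(0)})_{JJ}\,r=\frac1{\sqrt2}\begin{pmatrix}R_1\\R_2\end{pmatrix},\qquad\Lambda=R_1R_2^{-1}.
\end{equation}
The matrix $(Y_{(0)})_{JJ}$ preserves $\sigma$, and $r^T\sigma r=0$. Hence $R_1^TR_1=R_2^TR_2$ and $\Lambda$ is orthogonal. We define
\begin{equation}
\cY=\diag(1,\Lambda;1_{16})\,Y,\qquad \cA=\cY\bullet(\cU\,du).
\label{conn}
\end{equation}
Since $(\cY_{(0)})_{JJ}\,r=rR_1$, the matrix $\cY$ is regular. So is $\cY^{-1}$, a finite geometric series in $\cY-1$. Therefore $\cA$ is flat and regular, obeys $\cA^\sharp=-\cA$, and restricts to $\cU\,du$ at $\vt=0$.

To find the form of $\cA$ we use $\cU\,du=G\bullet(\lambda^2\sigma\,du)$, which gives a second representation:
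\begin{equation}
\cA=g\bullet\cA^{\rm flat},\qquad
g=\diag(1,\Lambda;1_{16})\,\Phi\,G=(1+g_1\lambda^{-1}+g_2\lambda^{-2}+\cdots)\,O .
\label{second}
\end{equation}
Here $O=\diag(O_1,O_2;1_{16})$, with $O_1=\bar O_1$ and $O_2=\Lambda\bar O_2$. Equation (\ref{second}) bounds the degree in $\lambda$ from above, and regularity bounds it from below. Together with $\cA^\sharp=-\cA$ they imply
\begin{equation}
\cA=\lambda^2w+\lambda\begin{pmatrix}0&\mu\\-\mu^T\sigma&0\end{pmatrix}
+\begin{pmatrix}\fa&0\\0&\fb\end{pmatrix}
+\lambda^{-1}\begin{pmatrix}0&r\rho\\\rho^Ts^T&0\end{pmatrix}
+\lambda^{-2}\begin{pmatrix}r\alpha s^T&0\\0&0\end{pmatrix},
\label{form}
\end{equation}
where $\fa^T\sigma+\sigma\fa=0$, $s^T\fa r=0$, $\fb^T=-\fb$ and $\alpha^T=\alpha$. In the first basis $\cA=A_0+kA_1+k^2A_2$, with
\begin{equation}
A_0=\begin{pmatrix}s^T\fa s&s^T\mu&e\\\rho^T&\fb&-\mu^Ts\\\alpha&\rho&r^T\fa r\end{pmatrix},\quad
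A_1=\beta+W,\quad
W=\begin{pmatrix}0&0&0\\-\mu^Tr&e\sigma&0\\r^T\fa s&r^T\mu&0\end{pmatrix},
\label{A012}
\end{equation}
and $A_2Z=(0,0,e\,x)$. Inspection of the blocks gives
\begin{equation}
\la A_jZ,Z'\ra=-(-1)^j\la Z,A_jZ'\ra .
\label{adj}
\end{equation}

We shall also need the relation between $\mu$ and $\fa$. Since $g^\sharp g=1$, the blocks of $g_1$ are $(g_1)_{JS}=n$ and $(g_1)_{SJ}=n^T\sigma$ for an odd matrix $n$. Denote its $8\times8$ blocks by $n_{IJ}$ and those of $\fa$ by $\fa_{IJ}$, and put
\begin{equation}
\Gamma_I=O_I\gamma(\psi^I),\quad\Gamma=\diag(\Gamma_1,\Gamma_2),\quad\omega_I=-dO_I\,O_I^{-1},\quad y=\fa_{12}=\fa_{21}^T .
\end{equation}
We write $\simeq$ for equality modulo terms containing $e$. Orders $\lambda^1$ and $\lambda^0$ of (\ref{second}) give
\begin{equation}
\mu=\Gamma+e\,[n,\sigma],\qquad\fa\simeq\diag(\omega_1,\omega_2)-(n\Gamma^T+\Gamma n^T)\sigma .
\end{equation}
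In particular $y\simeq\Gamma_1n_{21}^T+n_{12}\Gamma_2^T$. The condition $s^T\fa r=0$ reads $\fa_{22}=\fa_{11}+y-y^T$, so that
\begin{equation}
s^T\fa s=\fa_{11}-y^T=\fa_{22}-y,\qquad r^T\fa s=y^T-y .
\label{sas}
\end{equation}
Introduce the $8\times16$ matrix $\zeta=\sqrt2\,(n_{21},n_{12})$, and $q_1=n_{21}-n_{11}$, $q_2=n_{22}-n_{12}$. Substitution gives
\begin{gather}
s^T\mu=s^T\Gamma-e\zeta,\qquad r^T\mu=r^T\Gamma+e\zeta\sigma,\label{mu}\\
s^T\fa s+s^T\Gamma\zeta^T\simeq\omega_I+q_I\Gamma_I^T+\Gamma_Iq_I^T\qquad\text{for both }I=1,2 .\label{Omega}
\end{gather}
The right side of (\ref{Omega}) is antisymmetric. We call it $\Omega$, taking $I=1$ for definiteness.

\subsection{Gauge invariant action and Wess-Zumino term}

Let $D=d+A_0$. We introduce a second column $\tilde Z$ and expand $(d+\cA)(Z+k\tilde Z)$ to first order in $k$. This defines the currents
\begin{equation}
L=DZ=(E,\Sigma,\varpi),\qquad\tilde L=D\tilde Z+A_1Z .
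\end{equation}
Flatness gives $D^2=0$ and $DA_1=0$, and hence the Maurer-Cartan equations
\begin{equation}
DL=0,\qquad D\tilde L+A_1L=0 .
\label{MC}
\end{equation}
The vector frame is $E^a=(E^u,E^v,E)$, with $E^u=e$, $E^v=dv+\half\la Z,L\ra$ and $\eta_{uv}=-1$. The action is
\begin{equation}
\boxed{\;I_{\rm GS}=T\int\cL,\qquad\cL=-E^v{*e}+\half E^T{*E}+B,\qquad B=\half\la L,\tilde L\ra+E^v\beta\;}
\label{action}
\end{equation}
where $*\epsilon^\pm=\pm\epsilon^\pm$ for the worldsheet zweibein $\epsilon^\pm$.

The fields $\tilde Z$ and $P$ drop out of the action. The first enters only through $\la L,D\tilde Z\ra=-d\la L,\tilde Z\ra$. A shift $\delta P=p$, $\delta v=\half x^Tp$ acts as the null rotation $\delta E=ep$, $\delta E^v=p^TE$. It changes $B$ by an exact form, because its vector field annihilates the three-form (\ref{H}) below. Setting $P=\tilde Z=0$ leaves the $10|32$ coordinates $(u,v,x,\vt,S)$, and
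\begin{gather}
E=dx+s^T\fa s\,x+s^T\mu S,\qquad\Sigma=dS+\fb S+\rho^Tx,\qquad\varpi=\alpha x+\rho S,\nonumber\\
E^v=dv+\half(S^T\Sigma-x^T\varpi),\label{explicit}\\
B=dv\,\beta+\half S^T(e\sigma\Sigma-\mu^TrE)-\half x^Tr^T(\fa sE+\mu\Sigma).\nonumber
\end{gather}

Our main result is that, for every plane wave (\ref{wave}) satisfying (\ref{einstein}), the action (\ref{action}) has the following properties to all orders in the fermions:

{\bf (i)} its torsion and three-form obey the type II superspace constraints;

{\bf (ii)} it is $\kappa$-invariant;

{\bf (iii)} its superspace solves standard type II supergravity, with component fields (\ref{wave});

{\bf (iv)} it has sixteen supersymmetries, which leave $L$, $\tilde L$ and $E^v$ invariant.

\head{(i) Torsion and three-form}

Equations (\ref{adj}) and (\ref{MC}) give $dE^v=\half\la L,L\ra$ and $d\la L,\tilde L\ra=\la L,A_1L\ra$. In $H=dB$ the term $\half\la L,\beta L\ra$ cancels against $dE^v\beta$. Using (\ref{A012}) we obtain
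\begin{align}
dE&=-s^T\fa s\,E-s^T\mu\,\Sigma-e\varpi,\qquad dE^v=\varpi^TE+\half\Sigma^T\Sigma,\label{dE}\\
H&=\half\la L,WL\ra-E^vd\beta\nonumber\\
&=-\half E^T(r^T\fa s)E-E^Tr^T\mu\,\Sigma-\half e\,\Sigma^T\sigma\Sigma-E^vd\beta .\label{H}
\end{align}
Define $\hS=\Sigma-\zeta^TE$ and $\hat\varpi=\varpi-\zeta\Sigma$. Up to terms with two vector frames,
\begin{equation}
\half\Sigma^T\Sigma=\half\hS^T\hS-(\zeta\Sigma)^TE,\qquad
\half\Sigma^T\sigma\Sigma=\half\hS^T\sigma\hS-(\zeta\sigma\Sigma)^TE .
\label{SS}
\end{equation}
Equation (\ref{sas}) and the expression for $y$ also give
\begin{equation}
-\half E^T(r^T\fa s)E=E^TyE\simeq E^Tr^T\Gamma\zeta^TE .
\end{equation}
We insert these relations, (\ref{mu}) and (\ref{Omega}) into (\ref{dE}) and (\ref{H}). In $H$, the term $-E^Te\zeta\sigma\Sigma$ from $r^T\mu$ cancels the term $e(\zeta\sigma\Sigma)^TE$ from (\ref{SS}). What remains is
\begin{align}
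de&=\half\psi^T\psi,\nonumber\\
dE+\Omega E-\hat\varpi e&=-s^T\Gamma\hS+\cdots,\nonumber\\
dE^v-\hat\varpi^TE&=\half\hS^T\hS+\cdots,\label{torsion}\\
H&=-\half E^v\psi^T\sigma\psi-\half e\,\hS^T\sigma\hS-E^Tr^T\Gamma\hS+\cdots .\nonumber
\end{align}
The dots are products of vector frames only.

The forms $\Omega$ and $\hat\varpi$ make up a Lorentz connection. The dots in the torsion are removed as usual by adjusting the components of this connection along the $E^a$. Take the spinor frames to be
\begin{equation}
\cE^1=(-\psi^1,\hS^1),\qquad\cE^2=(\psi^2,\hS^2),
\end{equation}
with $\cE^I$ referred to the transverse frame $O_I^TE$. In the SO(8) basis $\gamma^u_{\alpha\beta}$ and $\gamma^v_{\alpha\beta}$ are $\sqrt2$ times the projectors on dotted and undotted indices. Hence the two-forms $t_I^a=\frac1{2\sqrt2}\cE^I\gamma^a\cE^I$ have components
\begin{equation}
t_I^u=\half\psi^{IT}\psi^I,\quad t_I^v=\half\hS^{IT}\hS^I,\quad
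t_1^i=-\tfrac1{\sqrt2}(\Gamma_1\hS^1)^i,\quad t_2^i=\tfrac1{\sqrt2}(\Gamma_2\hS^2)^i ,
\end{equation}
and (\ref{torsion}) becomes
\begin{equation}
T^a=t_1^a+t_2^a,\qquad H=E_a(t_1^a-t_2^a)+\tfrac16H_{abc}E^aE^bE^c .
\label{constraints}
\end{equation}
These are the type II constraints \cite{Wulff,TW}, up to a constant rescaling of $\cE^I$.

\head{(ii) $\kappa$-invariance}

The argument is now the standard one \cite{GHMNT}. Consider a variation with $i_\delta E^a=0$ and $i_\delta\cE^I=\varepsilon^I$. By (\ref{constraints}), up to an exact form,
\begin{align}
\delta\cL&=i_\delta t_1^a\,({*E_a}+E_a)+i_\delta t_2^a\,({*E_a}-E_a)\nonumber\\
&=-\sqrt2\,\bigl(E^a_+\,\varepsilon^1\gamma_a\cE^1_-+E^a_-\,\varepsilon^2\gamma_a\cE^2_+\bigr)\,\epsilon^+\epsilon^- .
\end{align}
For $\varepsilon^1=E_+^a\gamma_a\kappa^1$ and $\varepsilon^2=E_-^a\gamma_a\kappa^2$ the bracket equals
$E_+^aE_{+a}\,\kappa^1\cE^1_-+E_-^aE_{-a}\,\kappa^2\cE^2_+$.
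The kinetic term is $-E_+^aE_{-a}\,\epsilon^+\epsilon^-$, so this variation is cancelled by
\begin{equation}
\delta\epsilon^+=\sqrt2\,(\kappa^1\cE^1_-)\,\epsilon^-,\qquad\delta\epsilon^-=\sqrt2\,(\kappa^2\cE^2_+)\,\epsilon^+ .
\end{equation}

\head{(iii) Component fields}

At $\theta=0$, (\ref{explicit}) and (\ref{H}) give the metric and three-form of (\ref{wave}). The fermionic component fields vanish there, because the data $K,h,F$ are Grassmann even. The constraints (\ref{constraints}) alone imply only the generalized supergravity equations \cite{TW}. In the appendix we show that the dilatino is the spinor derivative of a scalar superfield, so that the standard equations hold. We also show that the dilaton and the RR matrix at $\theta=0$ are the prescribed $\phi$ and $F$.

The component fields determine a type II supergeometry up to superdiffeomorphisms, local Lorentz transformations and gauge transformations of $B$. This follows from the normal coordinate recursion in section 3 of \cite{Wulff}. Hence (\ref{action}) is the complete GS action of the wave (\ref{wave}). In particular, different integration constants in (\ref{rec}) that respect (\ref{norm}) give equivalent actions.

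\head{(iv) Supersymmetry}

Apply $\cY$ to a solution of (\ref{lin}) modulo $k^2$, and call the result $Z_*+k\tilde Z_*$. It is annihilated by $d+\cA$ modulo $k^2$. Therefore
\begin{equation}
Z\to Z+Z_*,\qquad\tilde Z\to\tilde Z+\tilde Z_*,\qquad v\to v-\half\la Z_*,Z\ra
\end{equation}
leaves $L$, $\tilde L$, $E^v$, $e$ and $\beta$ unchanged. The $16|16$ initial values of $Z_*$ give the Heisenberg isometries and sixteen supersymmetries. This completes the proof.

\medskip
We now look at three special cases.

\head{(a) Light-cone gauge}

For $\vt=0$ and conformal worldsheet coordinates $(u,\tu)$, the Lagrangian is, up to a total derivative,
\begin{equation}
\cL=\half\bigl[(\partial_ux)^2-(\partial_{\tu}x)^2+x^TKx-x^Th\,\partial_{\tu}x-S^T(\partial_u-\sigma\partial_{\tu}+f)S\bigr]du\,d\tu .
\label{lcL}
\end{equation}
This is the known quadratic action \cite{LC}, and it gives (\ref{lceq}).

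\head{(b) Flat space}

For $K=h=F=0$ and constant $\phi$ we may take $G=1$. Then $\Phi=1$, $\cY=e^{-\lambda M}$ and $\cA=\cA^{\rm flat}$. This gives the flat GS action in SO(8) variables.

\head{(c) Maximally supersymmetric wave}

The background of \cite{Me,HKS} has $K=-m^2$, $h=0$ and $F=m\gamma^{1234}$, so that $f^2=-m^2$. Let $\nu=k\sqrt{1-m^2/k^2}$. Equations (\ref{G}) and (\ref{norm}) are solved by $G=G_0\,e^{(k-\nu)u\sigma}$, where in the first basis
\begin{equation}
G_0=\diag\left(\sqrt{\frac k\nu},\ \frac{k+\nu+f\sigma}{\sqrt{2\nu(k+\nu)}},\ \sqrt{\frac\nu k}\right).
\end{equation}
Indeed $\cU G_0=\nu\,G_0\sigma$. The exponential commutes with $M$, so $N$, $\cY$ and the coefficients of the action do not depend on $u$. By (iii), this action is equivalent to those of \cite{Me,HKS}.

\section{Equations of motion and their solutions}

In \cite{HKS} the covariant equations of motion were derived for the maximally supersymmetric wave, but not solved in general. Kazama and Yokoi \cite{KY} solved them in the gauge $\vt=0$. The flat connection gives the solution for every wave and for arbitrary $\vt$. We work locally on the worldsheet, in the conformal gauge, and assume that $e_+$ and $e_-$ are invertible. It is convenient to keep the gauge field $P$.

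\subsection{Equations of motion}

Variation of $v$ gives $d({*e}-\beta)=0$. Thus ${*e}=\beta+d\tu$ for some function $\tu$, or in components
\begin{equation}
\partial_-(u+\tu)=-\vt^{1T}\partial_-\vt^1,\qquad\partial_+(u-\tu)=-\vt^{2T}\partial_+\vt^2 .
\label{ueq}
\end{equation}
For arbitrary $\vt^I$ these equations are solved by quadratures, with one free function of each null coordinate.

Next vary $Z$ at fixed $(u,\vt)$, choosing $\delta v$ so that $i_\delta E^v=0$. Then $\delta L=D\delta Z$, $\delta E^v=\la\delta Z,L\ra$ and $i_\delta H=\la\delta Z,WL\ra$. An integration by parts gives
\begin{equation}
D(0,0,{*E})+\hat AL=0,\qquad\hat A=W+{*e}=A_1+d\tu .
\label{Zeq}
\end{equation}
The zweibein equations are the Virasoro constraints
\begin{equation}
2e_\pm E^v_\pm=E_\pm^TE_\pm .
\label{vir}
\end{equation}

The equations for $u$ and $\vt$ follow from these. Indeed, reparametrizations give an arbitrary $i_\delta e$. The $\kappa$-transformations with dotted parameters give $\delta\vt^1\propto e_+\kappa^1$ and $\delta\vt^2\propto e_-\kappa^2$, which are also arbitrary. Every variation is therefore a gauge transformation plus a variation of $v$, $Z$ and the zweibein.

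\subsection{General solution}

Let $\bar Z(u,\tu)$ be any solution of the light-cone system (\ref{lin}). Since $\cY$ is a polynomial in $k=-\partial_{\tu}$, it acts on $\bar Z$ as a differential operator. Define
\begin{equation}
Z_j=(x_j,S_j,P_j)=k^j\,\cY(u,\vt;k)\,\bar Z(u,\tu),
\end{equation}
evaluated on worldsheet fields $u,\tu,\vt$ that satisfy (\ref{ueq}). We claim that the general solution, up to shifts of $P$, is
\begin{equation}
Z=Z_0,\qquad dv=\half\,x_1^Tx_1\,e-\half\la Z_0,DZ_0\ra .
\label{sol}
\end{equation}

The connection $\cA+k\,d\tu$ is flat, and by (\ref{conn}) the $Z_j$ are its flat sections. Expanding these two statements in $k$ gives
\begin{equation}
DZ_j=-\hat AZ_{j+1}-A_2Z_{j+2},\qquad DA_2=-\hat A^2,\qquad\hat AA_2+A_2\hat A=0,\qquad A_2^2=0 .
\label{flat}
\end{equation}
The first row of $L=DZ_0$ is $E=-{*e}\,x_1$, so $(0,0,{*E})=-A_2Z_1$. It follows that
\begin{equation}
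D(0,0,{*E})=\hat A^2Z_1+\hat AA_2Z_2=-\hat AL ,
\end{equation}
which is (\ref{Zeq}).

The constraints (\ref{vir}) now read $E^v=\half x_1^Tx_1\,e=-\half\la Z_1,A_2Z_1\ra$. This is the second equation of (\ref{sol}). It is integrable, because (\ref{adj}) and (\ref{flat}) give
\begin{equation}
\la L,L\ra=\la Z_1,\hat A^2Z_1+2\hat AA_2Z_2\ra=-d\la Z_1,A_2Z_1\ra .
\end{equation}

To see that every solution is obtained, fix $u,\tu,\vt$. Then (\ref{Zeq}) is a linear equation for $(x,S)$. Expand all fields in the generators of a finite Grassmann algebra. The numerical parts of $(u,\tu)$ are local worldsheet coordinates, since $e_+e_-$ is invertible. The lowest nonzero order of $(x,S)$ obeys (\ref{Zeq}) with $\vt=0$ and with these numerical parts, which is (\ref{lceq}). It thus defines a solution $\bar Z$. Subtracting the corresponding $Z_0$ leaves a solution that starts at a higher order, and this process terminates.

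\section{Conclusions and discussions}

We have obtained the complete GS action for an arbitrary type II plane wave, in Brinkmann coordinates and on the whole interval where the profiles are smooth. The construction has four steps.
\begin{enumerate}
\item Compute $c_1,\dots,c_8$ from the light-cone wave operator by the quadratures (\ref{rec}).
\item Form the terminating series (\ref{series}) and the matrix $\cY$.
\item Gauge transform $\cU\,du$ by $\cY$, and read off $A_0$ and $A_1$.
\item Insert them into (\ref{action}).
\end{enumerate}
As in \cite{HKS}, the WZ term pairs a leading current with a next to leading one. There the expansion parameter was the Penrose scale, which required a parent AdS supercoset. Here it is the worldsheet momentum, which is available for every wave. The same matrix $\cY$ maps light-cone solutions to solutions with unfixed $\kappa$-symmetry.

The results are classical. Only the sixteen supersymmetries common to all waves are manifest, even when the background has more. The linearity of the light-cone equations is essential, so pp-waves whose profiles are not quadratic in $x$ are not covered. It would be interesting to see whether the higher coefficients of $\cA$ and $\cY$ also give the RR potentials needed for D-brane actions.

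\appendix
\section{Dilaton superfield and RR field}

We use three results of \cite{TW}, rewritten with $d$ acting from the left. They hold whenever (\ref{constraints}) does, and they are unaffected by a constant rescaling of $\cE^I$.

First, modulo terms containing a vector frame, the spinor torsion is given by their (3.14),
\begin{equation}
T^I=(\cE^I\chi^I)\,\cE^I+\half(\cE^I\gamma^a\cE^I)\,\gamma_a\chi^I\qquad(\text{no sum on }I),
\label{TWtorsion}
\end{equation}
where $\chi^I$ is the dilatino. Second, by their (3.20), the vector-spinor torsion that is off-diagonal in $I$ equals $-\frac18E^a\cS\gamma_a\cE$. Third, if $\chi$ is the spinor derivative of a scalar, the background solves standard supergravity with this scalar as dilaton. The same criterion was applied to deformed supercosets in \cite{BW}. These statements are written for type IIB. For type IIA the chirality of the second spinor is reversed \cite{Wulff,TW}, which is accounted for here by $\det O_2=-1$.

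Under $(x,S,v)\to(tx,tS,t^2v)$ the frames $(e,\psi)$, $(E,\hS)$ and $E^v$ have weights $0$, $1$ and $2$. All coefficients are polynomial in $(x,S)$, so torsion components of negative weight vanish. It follows that $\chi^I$ has only dotted components, and that $\cS$ has only components with two undotted indices, as in (\ref{wave}).

\head{RR field}

Equation (\ref{MC}) gives $d\Sigma=-\rho^TE-\fb\Sigma+\mu^Ts\,\varpi$. At $\theta=0$ the only term of $d\hS$ that contains $\hS$ is $-ef\hS$. The Lorentz connection is diagonal in $I$. Hence $\frac18\cS\gamma_u$ acts on $S$ as $f$, as required.

\head{Dilatino}

Since $d\psi^I=0$ and null rotations do not act on $\psi^I$, the torsion of $\psi^I$ comes only from the rotation connection. By (\ref{Omega}), in the frame $O_I^TE$ its part along the spinor frames is
\begin{equation}
\Omega'=\psi^{\dot c}(\gamma_{\dot c}\,p^T-p\,\gamma_{\dot c}^T),\qquad p=O_I^Tq_I,\qquad\psi=\psi^I .
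\end{equation}
Its lift $X$ to dotted spinors is defined by $\Omega'=\frac14X_{\dot a\dot b}\gamma_{\dot a}\gamma_{\dot b}^T$. With $\tau_{\dot a}=\tr(p^T\gamma_{\dot a})$, equation (\ref{cliff}) gives
\begin{equation}
X_{\dot a\dot b}=\tfrac14\tr(\Omega'\gamma_{\dot b}\gamma_{\dot a}^T)
=\half(\psi^{\dot a}\tau_{\dot b}-\psi^{\dot b}\tau_{\dot a})+\psi^{\dot c}\tau_{\dot a\dot b\dot c},
\end{equation}
where $\tau_{\dot a\dot b\dot c}$ is totally antisymmetric. Therefore
\begin{equation}
X\psi=\half(\psi^T\tau)\,\psi+\half(\psi^T\psi)\,\tau .
\end{equation}
Comparison with the dotted part of (\ref{TWtorsion}) gives $\cE^I\chi^I=\half\psi^T\tau=\half\tr(\Gamma_Iq_I^T)$. Summing over $I$, we find
\begin{equation}
\sum_I\cE^I\chi^I\simeq\half\tr y-\half\tr(\sigma\Gamma n^T).
\label{chi}
\end{equation}

\head{Dilaton}

Write $\tilde g=O^{-1}g=1+\tilde g_1\lambda^{-1}+\tilde g_2\lambda^{-2}+\cdots$ and $\ell=2\tilde g_2-\tilde g_1^2$. Define
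\begin{equation}
\Theta=\half\tr y-\tfrac14\str(\tilde g_1dM)-\tfrac14\,e\,\str(\sigma\ell).
\label{Theta}
\end{equation}
Since $\str(\tilde g_1dM)=2\tr(\sigma\Gamma n^T)$, this form agrees with (\ref{chi}) modulo $e$. We show that it is closed.

The connection $\tilde\cA=O^{-1}\bullet\cA$ satisfies
\begin{equation}
d\tilde g=\tilde g\,\cA^{\rm flat}-\tilde\cA\,\tilde g .
\label{dg}
\end{equation}
Multiply by $\tilde g^{-1}$ and take the supertrace at order $\lambda^{-2}$. This gives $\half d\str\ell=-\tr(r\alpha s^T)=0$. At $\vt=0$ we have $\ell=2c_1$, so (\ref{norm}) implies $\str\ell=0$ everywhere.

Order $\lambda^{-1}$ of (\ref{dg}) is
\begin{equation}
d\tilde g_1\simeq[\tilde g_2,dM]-[\tilde g_1,dM]\,\tilde g_1-\tilde\cA_{(-1)} .
\end{equation}
By (\ref{form}), $\str(\tilde\cA_{(-1)}dM)=-2\tr(s^T\Gamma\rho^T)$. Using the cyclicity of the supertrace and $(dM)^2=-\sigma\,de-d\beta$, we obtain
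\begin{equation}
d\str(\tilde g_1dM)\simeq2\tr(s^T\Gamma\rho^T)-\str(\sigma\ell)\,de .
\end{equation}
On the other hand, $\tr y=-\tr(s^T\fa s)$ by (\ref{sas}). The trace of the upper left block of $dA_0+A_0^2=0$ then gives
\begin{equation}
d\tr y\simeq\tr(s^T\Gamma\rho^T).
\end{equation}
The last two equations imply $d\Theta\simeq0$. So $d\Theta=e\,\Xi$, with $\Xi$ linear in $\psi$. Applying $d$ gives $(\psi^T\psi)\,\Xi=0$. The $\psi$'s are free commuting variables, so $\Xi=0$.

Hence $\Theta$ is the differential of a scalar superfield on the base, and by (\ref{chi}) the spinor derivative of this superfield is $\chi$. At $\vt=0$ we have $y=-\half h\,du$, so that
\begin{equation}
\Theta=-\half\str(\sigma c_1)\,du=d\phi
\end{equation}
by (\ref{norm}). This identifies the dilaton. The coefficient $-\half$ was derived here from the torsion alone. With this coefficient the recursion (\ref{c1}) reproduces the field equation (\ref{einstein}), which is an independent check of the normalizations.

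\end{document}
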